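\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb E}}
\newcommand{\PP}{\operatorname{\mathbb P}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\rh}{\widehat r}
\newcommand{\kh}{\widehat k}
\newcommand{\wh}{\widehat w}
\newcommand{\muh}{\widehat\mu}
\newcommand{\Ph}{\widehat P}
\newcommand{\rs}{r^\star}

\title{A Short Proof of False Discovery Rate Control\\ in Subspace Selection}
\author{Claude}
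\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\'iaz and Chandrasekaran introduced a rule for choosing a principal subspace of a
noisy low-rank matrix, and proved that in high dimensions it controls a geometric
false discovery rate (FDR). Their proof draws on several limit theorems for
eigenvalues and eigenvectors of spiked random matrices. We give a short proof that
assumes none of them. The amount of true discovery in a principal subspace is a
slope of the sum of the leading eigenvalues, so it can be computed from eigenvalues
alone. Apart from linear algebra, the only input is concentration on the sphere.
The argument also shows that the true FDR converges when some signal components are
hidden in the noise, which the original paper left open, and it extends to
asymmetric matrices.
\end{abstract}

\section{Introduction}

The false discovery rate of Benjamini and Hochberg \cite{BH} is the expected share
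of a procedure's findings that are spurious. Taeb, Shah, and Chandrasekaran
\cite{TSC} carried this notion from sets of hypotheses to subspaces. If
$\widehat\cU$ estimates a subspace $\cU\subseteq\R^n$, they set
\begin{equation}\label{eq:fdr}
\FDR(\widehat\cU)=\EE\left[\frac{\Tr(P_{\widehat\cU}P_{\cU^\perp})}
{\max\{\dim\widehat\cU,1\}}\right],
\end{equation}
where $P_{\mathcal V}$ is the orthogonal projection onto $\mathcal V$.

D\'iaz and Chandrasekaran \cite{DC} showed how to control \eqref{eq:fdr} in the model
\[
X=A+E,
\]
in which $A$ is positive semidefinite with rank $r$ and column space $\cU$, and $E$
is symmetric noise. Their method estimates the FDR of the span of the top $k$
eigenvectors of $X$, and keeps the largest $k$ whose estimate is at most a level
$\alpha$. Their main theorem \cite[Theorem 3.1]{DC} says that, for large $n$, this
choice meets the level and is as large as possible. The purpose of this paper is to
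prove that theorem by a simpler route.

\subsection{Our Contributions}

We first recall the method. For a compactly supported probability measure $\nu$ on
$\R$, let $b_\nu$ be the largest point of its support and put
\begin{equation}\label{eq:w}
G_\nu(z)=\int\frac{d\nu(x)}{z-x}\quad(z>b_\nu),\qquad
w_\nu(z)=\begin{cases}-G_\nu(z)^2/G_\nu'(z)&\text{if }z>b_\nu,\\
0&\text{if }z\le b_\nu.\end{cases}
\end{equation}

\begin{algorithm}[h]
\caption{The selection rule of \cite{DC}}\label{alg}
{\bf Input}: A symmetric matrix $X$, a level $\alpha$, and a rank estimate $\rh<n$.\\
{\bf Step 1} Form $\muh=\frac1{n-\rh}\sum_{j>\rh}\delta_{\lambda_j(X)}$ and the
weights $\wh_i=w_{\muh}(\lambda_i(X))$.\\
{\bf Step 2} For $k\in[n]$, set $\widehat{\FDR}_n(k)=1-\frac1k\sum_{i\le k}\wh_i$.\\
{\bf Output}: $\kh=\max\{k\in[n]\mid\widehat{\FDR}_n(k)\le\alpha\}$.
\end{algorithm}

Since $\wh_i=0$ for $i>\rh$, this is the estimate of \cite{DC}. Two degenerate
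cases are not specified there. If $\lambda_i(X)=\lambda_{\rh+1}(X)$ for some
$i\le\rh$, definition \eqref{eq:w} gives weight zero. If no $k$ qualifies, nothing
is selected: we take $\max\emptyset=0$ and let every error rate vanish at $k=0$.

Our proof rests on one inequality. Let $\Ph_k$ project onto the top $k$
eigenvectors of $X$. For any symmetric $P$ and any real $t$, Ky Fan's maximum
principle gives
\begin{equation}\label{eq:key}
t\,\Tr(\Ph_kP)\le\sum_{i\le k}\bigl(\lambda_i(X+tP)-\lambda_i(X)\bigr),
\end{equation}
because $\Ph_k$ is optimal for $X$ and feasible for $X+tP$. When $P=P_\cU$, the
trace on the left is the amount of true discovery, and $X+tP$ is the same model with
signal strengths shifted by $t$. Hence \emph{the limiting true discovery is the
derivative of the limiting eigenvalues with respect to the signal strength}. The
eigenvalue limits, in turn, follow in a few lines from the law of inertia.

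No individual eigenvector is ever analyzed, so repeated and weak signal components
need no separate treatment. We also do not need the FDR curves to be monotone. The
complete proof is Section~\ref{sec:sym}, and it yields somewhat more than the
original theorem; see Section~\ref{sec:results}.

\paragraph{Outline.} Section~\ref{sec:background} fixes the model and
Section~\ref{sec:results} states the results. Section~\ref{sec:asym} covers
asymmetric matrices. Section~\ref{sec:proofs} contains the proofs, and
Section~\ref{sec:future} raises two questions.

\subsection{Related Work}

\paragraph{The original proof.} The argument in \cite{DC} imports the eigenvalue and
eigenvector limits of Benaych-Georges and Nadakuditi \cite[Theorems 2.1 and
2.2]{BN11}, which generalize the phase transition of \cite{BBP}. It also imports a
decorrelation result for singular vectors \cite[Proposition 2]{DGR}, transferred to
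the symmetric case by a random rotation. It then compares four FDR curves and shows
that three of them are monotone. We use none of these results. We do keep the
observation that $w_\nu$ is monotone \cite[Lemma 6.1]{DC}, which we reprove in one
line and put to a different use.

\paragraph{Eigenvalues of spiked matrices.} Reducing to an $r\times r$ compression
of the resolvent, and controlling it by concentration on the sphere, is the strategy
of \cite{BN11,BN12}. We count eigenvalues by inertia, as in the Birman--Schwinger
principle, instead of following the zeros of a determinant. Noiry \cite{Noiry} gives
another short approach to outliers, through spectral measures.

\paragraph{Overlaps as derivatives.} That an overlap is the derivative of an
eigenvalue is the Hellmann--Feynman formula; see \cite{PB} for its use in spiked
models. Passing to the limit in such derivatives by convexity is known in
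statistical mechanics as Griffiths' lemma. The closest precedent is due to Bandeira,
Cipolloni, Schr\"oder, and van Handel \cite[Theorem 2.9]{BCSH}. They add a multiple
of a signal projection to find the overlap of the top eigenvector under isotropic
noise, on both sides of the transition; see also \cite[Section 9.5]{BvH}.
Inequality \eqref{eq:key} is their device for $k$ eigenvectors. What we add is the
observation that it computes exactly the quantity in \eqref{eq:fdr}, and the
resulting proof of FDR control.

\subsection{Notation}

Eigenvalues $\lambda_i(\cdot)$ and singular values $\sigma_i(\cdot)$ are listed from
largest to smallest. We write $[n]=\{1,\dots,n\}$, and $f(b^+)$ for a limit from the
right. Matrices depend on $n$, although we usually hide the index. Unlabeled limits
are as $n\to\infty$.

\section{Background and Assumptions}\label{sec:background}

We work with a sequence of $n\times n$ instances $X_n=A_n+E_n$ under the hypotheses
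of \cite{DC}.

\begin{assumption}\label{ass:signal}
For every $n$, the following hold.
\begin{itemize}[leftmargin=.4cm,itemsep=0pt]
\item[] (\textbf{Independence}) $A_n$ is independent of $E_n$.
\item[] (\textbf{Signal}) $A_n=U\Theta U^\top$, where $U\in\R^{n\times r}$ has
orthonormal columns $u_1,\dots,u_r$ and $\Theta=\diag(\theta_1,\dots,\theta_r)$.
The rank $r$ and the numbers $\theta_1\ge\dots\ge\theta_r>0$ are fixed.
\item[] (\textbf{Invariance}) At least one of $A_n$ and $E_n$ has a
Haar-distributed matrix of eigenvectors.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:noise}
There is a deterministic, compactly supported probability measure $\mu$, with upper
edge $b=b_\mu$, for which the following hold.
\begin{itemize}[leftmargin=.4cm,itemsep=0pt]
\item[] (\textbf{Spectrum}) Almost surely,
$\frac1n\sum_j\delta_{\lambda_j(E_n)}\to\mu$ weakly.
\item[] (\textbf{Edge convergence}) Almost surely, $\lambda_1(E_n)\to b$.
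\item[] (\textbf{Decay at the edge}) $\mu$ has a density asymptotic to
$c(b-x)^\beta$ as $x\uparrow b$, for some $c>0$ and $\beta\in(0,1]$.
\end{itemize}
\end{assumption}

The conditions at the lower edge in \cite{DC} are not needed. Invariance holds when
the law of $A_n$ or $E_n$ is unchanged by orthogonal conjugation, if the basis of
each eigenspace is chosen at random.

Write $G=G_\mu$ and $w=w_\mu$. On $(b,\infty)$, the function $G$ decreases strictly
from $G(b^+)$ to $0$. Let $\theta_c=1/G(b^+)$ and define
\[
\rho(\theta)=\begin{cases}G^{-1}(1/\theta)&\text{if }\theta>\theta_c,\\
b&\text{if }0\le\theta\le\theta_c.\end{cases}
\]
The \emph{observable rank} is $\rs=\#\{i\in[r]\mid\theta_i>\theta_c\}$. Set
$\theta_i=0$ for $i>r$, and put
\begin{equation}\label{eq:limit}
\rho_i=\rho(\theta_i),\qquad w_i=w(\rho_i),\qquad
\FDR^\infty(k)=1-\frac1k\sum_{i\le k}w_i .
\end{equation}
For $i>\rs$ we have $\rho_i=b$ and $w_i=0$.

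Let $\overline\cU\subseteq\cU$ be the span of $u_1,\dots,u_{\rs}$. The false
discovery proportion of the top $k$ eigenvectors, and its upper bound, are
\[
\FDP_n(k)=1-\tfrac1k\Tr(\Ph_kP_\cU)\ \le\
\overline{\FDP}_n(k)=1-\tfrac1k\Tr(\Ph_kP_{\overline\cU}).
\]
Their expectations are denoted by $\FDR_n(k)$ and $\overline{\FDR}_n(k)$. Ties among
eigenvalues may be broken in any measurable way.

\section{Main Results}\label{sec:results}

As in \cite{DC}, a level $\alpha\in(0,1)$ is \emph{generic} if it differs from
$\FDR^\infty(k)$ for every $k\ge1$.

\begin{theorem}[\textbf{FDR control}]\label{thm:main}
Let Assumptions~\ref{ass:signal} and~\ref{ass:noise} hold. Suppose that, almost
surely, $\rh\ge\rs$ for all large $n$ and $\rh/n\to0$. Let $\alpha$ be generic.
Then, almost surely, for all large $n$ the output of Algorithm~\ref{alg} satisfies
\begin{gather}
\FDR_n(\kh)\le\overline{\FDR}_n(\kh)\le\alpha,\label{eq:control}\\
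\kh=\max\{k\in[n]\mid\overline{\FDR}_n(k)\le\alpha\}
=\max\{k\in[n]\mid\FDR_n(k)\le\alpha\}.\label{eq:power}
\end{gather}
If $\alpha\le\FDR^\infty(r)$, then $[n]$ may be replaced by $[r]$ in
\eqref{eq:power}. Moreover,
$\EE[\FDP_n(\kh)]\le\EE[\overline{\FDP}_n(\kh)]\le\alpha$ for all large $n$.
\end{theorem}

In \eqref{eq:control}, deterministic curves are evaluated at the random point $\kh$.
The last assertion bounds \eqref{eq:fdr} itself, with the selection inside the
expectation. Both follow from the next result.

\begin{theorem}[\textbf{Convergence of the FDR curves}]\label{thm:curves}
Under the same hypotheses on the model and on $\rh$, almost surely
\[
\max_{k\in[n]}|F_n(k)-\FDR^\infty(k)|\to0
\]
for each of the curves $F_n=\widehat{\FDR}_n$, $\FDP_n$, $\overline{\FDP}_n$,
$\FDR_n$, $\overline{\FDR}_n$.
\end{theorem}

In particular, \eqref{eq:limit} agrees with the definition of $\FDR^\infty$ in
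\cite{DC} as the limit of $\overline{\FDR}_n$. Theorem~3.1 of \cite{DC} assumes
$\rs\le\rh\le r$, and asserts \eqref{eq:control} together with the first equality in
\eqref{eq:power}, over $[r]$, when $\alpha\le\FDR^\infty(r)$. It is therefore
contained in Theorem~\ref{thm:main}.

Two further consequences come at no cost. First, the true FDR converges to
$\FDR^\infty$ even when $\rs<r$, which answers a question in
\cite[Section 3.1]{DC}. Second, the choice $\rh=\lfloor\sqrt n\rfloor$ is
admissible, so the guarantee needs no assumption on eigenvalue spacings. (The method
of \cite{DGR} likewise runs on a loose rank bound.) The second point is only
asymptotic: the simulations in \cite{DC} show that overestimating the rank is
anticonservative for moderate $n$.

\section{Extension to Asymmetric Matrices}\label{sec:asym}

Now let $X_n=A_n+E_n\in\R^{n\times m}$, with $n\le m$ and
$n/m\to\vartheta\in(0,1]$.

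\begin{assumption}\label{ass:asym}
The signal $A_n=U\Theta V^\top$ is independent of $E_n$, where $U$ and $V$ have $r$
orthonormal columns and $\Theta$ is as before. For at least one of $A_n$ and $E_n$,
the matrices of left and right singular vectors are independent and Haar distributed.
Assumption~\ref{ass:noise} holds for the $n$ singular values of $E_n$.
\end{assumption}

For $z>b$, define
\[
\varphi(z)=\int\frac{z\,d\mu(x)}{z^2-x^2},\qquad
\psi(z)=\vartheta\varphi(z)+\frac{1-\vartheta}{z},\qquad D=\varphi\psi .
\]
Let $\rs=\#\{i\in[r]\mid\theta_i^2D(b^+)>1\}$. For $i\le\rs$, let $\rho_i>b$ solve
$\theta_i^2D(\rho_i)=1$. Define $\widehat\varphi,\widehat\psi,\widehat D$ by the
same formulas, with $n/m$ in place of $\vartheta$ and
$\muh=\frac1{n-\rh}\sum_{j>\rh}\delta_{\sigma_j(X)}$ in place of $\mu$. The weights
become
\[
w_i=-\frac{2\varphi D}{D'}(\rho_i)\quad\text{if }i\le\rs,\qquad
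\wh_i=-\frac{2\widehat\varphi\widehat D}{\widehat D'}(\sigma_i(X))
\quad\text{if }\sigma_i(X)>\sigma_{\rh+1}(X),
\]
and they are zero otherwise. All curves, and the output $\kh$, are formed as before,
with $\Ph_k$ projecting onto the top $k$ left singular vectors of $X$.\footnote{We
correct two misprints in \cite[Section 4]{DC}, following the limit theorem quoted in
the appendix there: the sign of the sum in the FDR estimate and its limit (as
printed, the estimate is never below one), and the sign of the exponent in the
threshold defining $\rs$.} The following result contains \cite[Theorem 4.1]{DC}.

\begin{theorem}[\textbf{FDR control for column spaces}]\label{thm:asym}
With these definitions, Theorems~\ref{thm:main} and~\ref{thm:curves} hold under
Assumption~\ref{ass:asym} in place of Assumptions~\ref{ass:signal}
and~\ref{ass:noise}.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We use four textbook facts; see \cite{HJ} for the first three and
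\cite[Theorem 5.1.4]{Ver} for the last. Here $M$ and $B$ are symmetric.
\begin{itemize}[leftmargin=.4cm,itemsep=0pt]
\item[] (\textbf{Ky Fan}) $\sum_{i\le k}\lambda_i(M)$ is the maximum of $\Tr(\Pi M)$
over orthogonal projections $\Pi$ of rank $k$.
\item[] (\textbf{Sylvester}) If $S$ is invertible, $\lambda_i(SMS^\top)$ has the
sign of $\lambda_i(M)$.
\item[] (\textbf{Weyl}) If $B\succeq0$, then $\lambda_i(M+B)\ge\lambda_i(M)$. If $B$
has rank at most $\ell$, then $\lambda_i(M+B)\ge\lambda_{i+\ell}(M)$.
\item[] (\textbf{L\'evy}) If $q$ is uniform on the unit sphere of $\R^n$ and $f$ is
$L$-Lipschitz there, then
$\PP(|f(q)-\EE f(q)|>\varepsilon)\le2e^{-c_0n\varepsilon^2/L^2}$ for an absolute
constant $c_0>0$.
\end{itemize}

\subsection{Symmetric Case}\label{sec:sym}

Steps 1--3 find the limit of the true discovery, Step 4 finds the limit of its
estimate, and Step 5 compares the two. We begin with some calculus.

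\begin{lemma}\label{lem:calc}
Every $w_\nu$ is nonnegative and nondecreasing. The function $w$ is continuous on
$\R$, and $\rho$ is differentiable with $\rho'=w\circ\rho$.
\end{lemma}

\begin{proof}
For $z>b_\nu$, put $m_p=\int(z-x)^{-p}d\nu(x)$. Then $w_\nu=m_1^2/m_2>0$, and
$(\log w_\nu)'=2(m_1m_3-m_2^2)/(m_1m_2)\ge0$ by Cauchy--Schwarz.

Since $0<\beta\le1$, monotone convergence gives $G(b^+)<\infty$ and
$G'(b^+)=-\infty$. Thus $w(b^+)=0$, and $w$ is continuous. Above $\theta_c$, the
function $\rho$ inverts $1/G$, whose derivative is $1/w$, so $\rho'=w\circ\rho$.
Below $\theta_c$, both sides vanish. As $\rho$ and $w\circ\rho$ are continuous, the
mean value theorem extends the identity to $\theta_c$.
\end{proof}

We also note a consequence of weak convergence. If $\nu_n\to\nu$ weakly and
$\limsup b_{\nu_n}\le b_\nu$, then
\begin{equation}\label{eq:weak}
G_{\nu_n}(z)\to G_\nu(z)\quad\text{and}\quad G'_{\nu_n}(z)\to G'_\nu(z)
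\qquad\text{for }z>b_\nu .
\end{equation}
Indeed, the integrands are bounded and continuous on $(-\infty,(z+b_\nu)/2]$, which
eventually contains all the supports.

\medskip\noindent\textbf{Step 1: The resolvent.} Let $R=R(z)=(zI-E)^{-1}$.

\begin{lemma}\label{lem:resolvent}
Almost surely, $U^\top R(z)U\to G(z)I_r$ for every $z>b$.
\end{lemma}

\begin{proof}
By polarization, it suffices to treat the quadratic form at one fixed unit vector
$y\in\R^r$. Let $O$ be the matrix of eigenvectors of $E$. By
Assumption~\ref{ass:signal}, $q=O^\top Uy$ is uniform on the sphere. The function
$\sum_{j\le\ell}q_j^2$ is $2$-Lipschitz with mean $\ell/n$. L\'evy's inequality, a
union bound, and Borel--Cantelli give
\[
\eta_n:=\max_{\ell\in[n]}\Bigl|\sum_{j\le\ell}\bigl(q_j^2-\tfrac1n\bigr)\Bigr|\to0
\quad\text{almost surely.}
\]
For $z>b$ and large $n$, the numbers $d_j=1/(z-\lambda_j(E))$ are positive and
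nonincreasing in $j$, and $d_1\to1/(z-b)$. Summation by parts yields
\[
\Bigl|y^\top U^\top RUy-\frac1n\sum_jd_j\Bigr|
=\Bigl|\sum_jd_j\bigl(q_j^2-\tfrac1n\bigr)\Bigr|\le d_1\eta_n\to0 .
\]
Finally, $\frac1n\sum_jd_j\to G(z)$ by \eqref{eq:weak}.
\end{proof}

Fix an outcome for which Lemma~\ref{lem:resolvent}, Assumption~\ref{ass:noise}, and
the hypothesis on $\rh$ hold. Steps 2--4 are deterministic.

\medskip\noindent\textbf{Step 2: The eigenvalues.}

\begin{lemma}\label{lem:eig}
Let $T=\diag(\tau_1,\dots,\tau_r)$ with $\tau_1\ge\dots\ge\tau_r>0$, and set
$\tau_i=0$ for $i>r$. Then $Y=E+UTU^\top$ satisfies $\lambda_i(Y)\to\rho(\tau_i)$
for each fixed $i$.
\end{lemma}

\begin{proof}
Fix $z>b$ with $z\ne\rho(\tau_i)$. For large $n$ we have $R\succ0$. With
$C=R^{1/2}U$,
\begin{equation}\label{eq:inertia}
R^{1/2}(Y-zI)R^{1/2}=CTC^\top-I .
\end{equation}
By Sylvester's law, $\lambda_i(Y)-z$ has the sign of $\lambda_i(CTC^\top)-1$. The
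nonzero eigenvalues of $CTC^\top$ are those of $M^{1/2}TM^{1/2}$, where
$M=C^\top C\to G(z)I_r$. Hence $\lambda_i(CTC^\top)-1\to\tau_iG(z)-1$, and this
limit has the sign of $\rho(\tau_i)-z$. So $\lambda_i(Y)$ eventually lies on the
same side of $z$ as $\rho(\tau_i)$.

It remains to see that $\liminf\lambda_i(Y)\ge b$. We have
$\lambda_i(Y)\ge\lambda_i(E)$, and $\lambda_i(E)\to b$ because every neighborhood of
$b$ has positive $\mu$-measure.
\end{proof}

\noindent\textbf{Step 3: The true discovery.} Let $s\in\{\rs,r\}$ and
$P=\sum_{j\le s}u_ju_j^\top$, so that $P$ is $P_{\overline\cU}$ or $P_\cU$. We claim
that, for each fixed $k$,
\begin{equation}\label{eq:true}
\Tr(\Ph_kP)\to\sum_{i\le k}w_i .
\end{equation}
Adding $tP$ to $X$ shifts $\theta_1,\dots,\theta_s$ by $t$. For small $|t|$ the
strengths stay positive and ordered, since $\theta_s>\theta_{s+1}$ whenever $s\ge1$.
Inequality \eqref{eq:key} and Lemma~\ref{lem:eig} give
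\[
\limsup_{n\to\infty}\ t\,\Tr(\Ph_kP)\le
\sum_{i\le\min\{k,s\}}\bigl(\rho(\theta_i+t)-\rho(\theta_i)\bigr).
\]
Dividing by $t>0$ bounds the upper limit of the trace from above. Dividing by $t<0$
bounds its lower limit from below. As $t\to0$, both bounds tend to
$\sum_{i\le\min\{k,s\}}\rho'(\theta_i)$. This equals $\sum_{i\le k}w_i$, by
Lemma~\ref{lem:calc} and because $w_i=0$ for $i>s$.

\medskip\noindent\textbf{Step 4: The estimate.} We claim that
\begin{equation}\label{eq:estimate}
\max_{i\in[n]}|\wh_i-w_i|\to0 .
\end{equation}
By Weyl's inequalities, the numbers of eigenvalues of $X$ and of $E$ in any
half-line differ by at most $r$. Since $\rh/n\to0$, it follows that $\muh\to\mu$
weakly. Also, $b_{\muh}=\lambda_{\rh+1}(X)\le\lambda_{\rs+1}(X)\to b$ by
Lemma~\ref{lem:eig}. So \eqref{eq:weak} gives $w_{\muh}(z)\to w(z)$ for each $z>b$.
Fix a small $\varepsilon>0$. For large $n$, Lemma~\ref{lem:eig} and the monotonicity
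of $w_{\muh}$ give
\[
w_{\muh}(\rho_i-\varepsilon)\le\wh_i\le w_{\muh}(\rho_i+\varepsilon)
\quad\text{for }i\le\rs,\qquad
0\le\wh_i\le w_{\muh}(b+\varepsilon)\quad\text{for all }i>\rs .
\]
Let $n\to\infty$ and then $\varepsilon\downarrow0$. The continuity of $w$ proves
\eqref{eq:estimate}.

\medskip\noindent\textbf{Step 5: Selection.}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
For $\widehat{\FDR}_n$, average \eqref{eq:estimate} over $i\le k$. For $\FDP_n$ and
$\overline{\FDP}_n$, \eqref{eq:true} gives convergence at each fixed $k$. Both sides
of \eqref{eq:true} lie in $[0,r]$, so the error at $k$ is at most $r/k$, and the
convergence is uniform. Bounded convergence then handles $\FDR_n$ and
$\overline{\FDR}_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\FDR^\infty(k)\to1$ as $k\to\infty$ and $\alpha<1$ is generic, the set
$K=\{k\ge1\mid\FDR^\infty(k)<\alpha\}$ is finite, and
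$\delta=\inf_{k\ge1}|\FDR^\infty(k)-\alpha|$ is positive. Almost surely, for all
large $n$, we have $K\subseteq[n]$ and all errors in Theorem~\ref{thm:curves} are
less than $\delta$. Each of the five curves is then at most $\alpha$ exactly on $K$.
Thus $\kh=\max K$, and \eqref{eq:control} and \eqref{eq:power} follow.

For $k\ge r$, the sum in \eqref{eq:limit} is constant and nonnegative, so
$\FDR^\infty(k)\ge\FDR^\infty(r)$. Hence $K\subseteq[r]$ when
$\alpha\le\FDR^\infty(r)$. Finally,
$\overline{\FDP}_n(\kh)\to\FDR^\infty(\max K)<\alpha$ almost surely, and bounded
convergence gives the last assertion.
\end{proof}

\subsection{Asymmetric Case}

We prove Theorem~\ref{thm:asym}. Step 5 is unchanged, so it is enough to establish
\eqref{eq:true} and \eqref{eq:estimate}. We run Steps 1--4 on the dilation
\[
\cH(X)=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix},
\]
whose $n$ largest eigenvalues are the singular values of $X$. Note that
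$\varphi=G_{\mu^{\rm sym}}$, where $\mu^{\rm sym}$ is the average of $\mu$ and its
reflection about $0$. This measure has the same decay at $b$ as $\mu$. Hence
$\varphi(b^+)<\infty$, $\varphi'(b^+)=D'(b^+)=-\infty$, and
$w_{\mu^{\rm sym}}(b^+)=0$.

\medskip\noindent\textbf{Step 1.} Let $W=\diag(U,V)$ and $R=(zI-\cH(E))^{-1}$. We
claim that almost surely, for all $z>b$,
\[
M:=W^\top RW\to\diag\bigl(\varphi(z)I_r,\psi(z)I_r\bigr).
\]
Take a full singular value decomposition $E=O_1\Sigma O_2^\top$, and fix unit
vectors $y,y'\in\R^r$. Then $p=O_1^\top Uy$ and $q=O_2^\top Vy'$ are independent and
uniform on their spheres. Write $\sigma_j=\sigma_j(E)$, with $\sigma_j=0$ for $j>n$.
The diagonal and off-diagonal blocks of $M$ give the forms
\[
\sum_{j\le n}\frac{z\,p_j^2}{z^2-\sigma_j^2},\qquad
\sum_{j\le m}\frac{z\,q_j^2}{z^2-\sigma_j^2},\qquad
\sum_{j\le n}\frac{\sigma_j\,p_jq_j}{z^2-\sigma_j^2}.
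\]
For large $n$, the coefficients in each sum are nonnegative, bounded, and
nonincreasing in $j$. Given $q$, each partial sum $\sum_{j\le\ell}p_jq_j$ is a
centered $1$-Lipschitz function of $p$. The proof of Lemma~\ref{lem:resolvent}
therefore gives the limits $\varphi(z)$, $\psi(z)$, and $0$.

\medskip\noindent\textbf{Step 2.} For $\theta>0$ and $t\in\R$, let
$h_{\theta,t}=\varphi\cdot(\theta^2\psi+t)$. Since $\varphi$ and $\psi$ decrease
strictly to $0$, the function $h_{\theta,t}$ tends to $0$ and decreases strictly on
the interval where it is positive. So there is a unique $\rho(\theta,t)\ge b$ such
that $h_{\theta,t}(z)-1$ has the sign of $\rho(\theta,t)-z$ for all $z>b$. It is
nondecreasing in $\theta$. Moreover, $\rho(\theta_j,0)$ equals $\rho_j$ for
$j\le\rs$, and $b$ for $\rs<j\le r$.

Take $s$ and $P$ as before, and let $t_j=t$ for $j\le s$ and $t_j=0$ otherwise. Then
\[
Y:=\cH(X)+t\diag(P,0)=\cH(E)+WBW^\top,\qquad
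B=\begin{pmatrix}\diag(t_1,\dots,t_r)&\Theta\\\Theta&0\end{pmatrix}.
\]
As in \eqref{eq:inertia}, $Y$ has as many eigenvalues above $z$ as
$M^{1/2}BM^{1/2}$ has above $1$. Up to a permutation of coordinates, the latter
matrix converges to the direct sum of the blocks
\[
B_j=\begin{pmatrix}t_j\varphi(z)&\theta_j\sqrt{D(z)}\\
\theta_j\sqrt{D(z)}&0\end{pmatrix},\qquad j\in[r].
\]
Each $B_j$ has one negative eigenvalue, and $\det(I-B_j)=1-h_{\theta_j,t_j}(z)$. So
$\lambda_1(B_j)-1$ has the sign of $\rho(\theta_j,t_j)-z$. The numbers
$\rho(\theta_j,t_j)$ are nonincreasing in $j$, and
$\lambda_i(Y)\ge\sigma_{i+2r}(E)\to b$ by Weyl's inequality. Thus
$\lambda_i(Y)\to\rho(\theta_i,t_i)$ for $i\le r$, and $\lambda_i(Y)\to b$ for each
fixed $i>r$.

\medskip\noindent\textbf{Step 3.} A singular pair $(\widehat u_i,\widehat v_i)$ of
$X$ gives the unit eigenvector $(\widehat u_i,\widehat v_i)/\sqrt2$ of $\cH(X)$.
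Inequality \eqref{eq:key} becomes
\[
\tfrac t2\Tr(\Ph_kP)\le\sum_{i\le k}\bigl(\lambda_i(Y)-\sigma_i(X)\bigr).
\]
So \eqref{eq:true} follows as before, once we check that
$\partial_t\rho(\theta_j,0)=w_j/2$ for $j\in[r]$.

For $j\le\rs$, apply the implicit function theorem to
$\theta_j^2D(z)+t\varphi(z)=1$. The derivative is
$-\varphi(\rho_j)/(\theta_j^2D'(\rho_j))=w_j/2$. For $j>\rs$, we have
$\theta_j^2D(b^+)\le1$, so $\rho(\theta_j,t)=b$ for $t\le0$. If $t>0$ and
$z=\rho(\theta_j,t)>b$, then
\[
\theta_j^2\bigl(D(b^+)-D(z)\bigr)\le1-\theta_j^2D(z)=t\varphi(z)\le t\varphi(b^+).
\]
Since $D$ decreases strictly and $D'(b^+)=-\infty$, this forces $z-b=o(t)$ as
$t\downarrow0$. The derivative is therefore $0$.

\medskip\noindent\textbf{Step 4.} Weyl's inequalities for the dilations give
$\muh\to\mu$, and $b_{\muh}\le\sigma_{\rs+1}(X)\to b$. By \eqref{eq:weak}, the
functions $\widehat\varphi,\widehat\psi$ and their derivatives converge pointwise on
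$(b,\infty)$. They are monotone and their limits are continuous, so the convergence
is locally uniform. Hence $\wh_i\to w_i$ for $i\le\rs$. For the other indices, use
$-\widehat D'\ge-\widehat\varphi'\,\widehat\psi$. For any $\varepsilon>0$ and all
large $n$, it gives
\[
0\le\wh_i\le2w_{\muh^{\rm sym}}(\sigma_i(X))\le2w_{\muh^{\rm sym}}(b+\varepsilon)
\qquad\text{for all }i>\rs .
\]
The right side tends to $2w_{\mu^{\rm sym}}(b+\varepsilon)$, which vanishes as
$\varepsilon\downarrow0$. This proves \eqref{eq:estimate}, and with it
Theorem~\ref{thm:asym}.\hfill$\square$

\section{Future Directions}\label{sec:future}

Inequality \eqref{eq:key} holds for every $n$, and randomness enters our proof only
through Step 1 and the convergence of the noise spectrum. It is natural to ask which
finite-sample guarantees follow once that convergence is quantified. A second
question is whether the argument survives when the rank grows with $n$, since
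\eqref{eq:key} requires no gaps between the leading eigenvalues of $X$.

\begin{thebibliography}{99}\small

\bibitem{BBP} J.~Baik, G.~Ben Arous, and S.~P\'ech\'e. Phase transition of the
largest eigenvalue for nonnull complex sample covariance matrices.
\emph{Ann. Probab.}, 33(5):1643--1697, 2005.

\bibitem{BCSH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder, and R.~van Handel.
Matrix concentration inequalities and free probability II. Two-sided bounds and
applications. arXiv:2406.11453, 2024.

\bibitem{BN11} F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and
eigenvectors of finite, low rank perturbations of large random matrices.
\emph{Adv. Math.}, 227(1):494--521, 2011.

\bibitem{BN12} F.~Benaych-Georges and R.~R. Nadakuditi. The singular values and
vectors of low rank perturbations of large rectangular random matrices.
\emph{J. Multivariate Anal.}, 111:120--135, 2012.

\bibitem{BH} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a
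practical and powerful approach to multiple testing.
\emph{J. R. Stat. Soc. Ser. B}, 57(1):289--300, 1995.

\bibitem{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix
concentration inequalities. arXiv:2201.05142, 2022.

\bibitem{DC} M.~D\'iaz and V.~Chandrasekaran. Controlling the false discovery rate
in subspace selection. arXiv:2404.09142, 2024.

\bibitem{DGR} D.~Donoho, M.~Gavish, and E.~Romanov. ScreeNOT: exact MSE-optimal
singular value thresholding in correlated noise.
\emph{Ann. Statist.}, 51(1):122--148, 2023.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge
University Press, second edition, 2013.

\bibitem{Noiry} N.~Noiry. Spectral measures of spiked random matrices.
arXiv:1903.11731, 2019.

\bibitem{PB} M.~Potters and J.-P. Bouchaud. \emph{A First Course in Random Matrix
Theory}. Cambridge University Press, 2020.

\bibitem{TSC} A.~Taeb, P.~Shah, and V.~Chandrasekaran. False discovery and its
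control in low rank estimation. \emph{J. R. Stat. Soc. Ser. B}, 82(4):997--1027,
2020.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge
University Press, 2018.

\end{thebibliography}
\end{document}
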